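\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbr{\mathbb{R}}
\def\bbp{\mathbb{P}}
\def\ocal{\mathcal{O}}
\def\pfr{\mathfrak{p}}
\def\vare{\varepsilon}
\def\abf{\boldsymbol{\alpha}}
\def\sbf{\mathbf{s}}
\def\wbf{\mathbf{w}}
\def\xbf{\mathbf{x}}
\def\ybf{\mathbf{y}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Bounded generation in $\pfr$-adic rings: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Salehi Golsefidy's sum-product theorem
for a finite extension $K$ of $\bbq_p$, with constants independent of $p$. In our
version the number of sums and products is also independent of the degree of $K$.
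\end{abstract}
\maketitle

\section{Introduction}

\subsection{Bounded generation and the known approaches to it.}
For a subset $A$ of a commutative ring, write $\sum_l A$ and $\prod_l A$ for the
sets of sums and of products of exactly $l$ elements of $A$, repetitions allowed,
and put
\[
\textstyle \gen{A}{l}:=\sum_l\prod_l A-\sum_l\prod_l A .
\]
When $0,1\in A$, these sets increase to the subring $\langle A\rangle$ generated by
$A$. A \emph{bounded generation} theorem finds a large algebraic object in
$\gen{A}{C}$, where $C$ depends only on a lower bound for the dimension of $A$.

For finite fields such a theorem is due to Bourgain, Katz, and Tao~\cite{BKT}. Their
argument is close to the one Edgar and Miller~\cite{EM} used for the
Erd\H{o}s--Volkmann ring problem: cover the field by a sum of dilates
$\alpha_1A+\cdots+\alpha_kA$, and then remove the scalars $\alpha_i$ one at a time.
Bourgain treated $\bbz/p^n\bbz$ in~\cite{Bou}, and extensions of $\bbq_p$, for a
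fixed large prime $p$, in the appendix of~\cite{BG}. Salehi
Golsefidy~\cite[Theorem~1]{SG} obtained constants that are independent of $p$. For
large residue fields his proof combines an entropy method of Lindenstrauss and
Varj\'u, regularization of trees, Mann's theorem, a Fourier estimate, the finite
field theorem, and a study of subrings through their graded rings. For small residue
fields it adapts~\cite{BG}.

Tang and Zhang~\cite{TZ} later reached arbitrary ideals of number rings, taking two
theorems of~\cite{SG} as input. Over $\bbr$, O'Regan, Shmerkin, and Wang~\cite{OSW}
found a short route to Bourgain's expansion theorem through the Edgar--Miller method.
O'Regan~\cite{OR}, following the method of Guth, Katz, and Zahl~\cite{GKZ}, gave a
short proof of expansion in a fixed $p$-adic division algebra. That result assumes
that the set stays away from subalgebras, and it gives a lower bound on covering
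numbers rather than a segment.

In this note we prove the theorem of~\cite{SG} in full. We use only the pigeonhole
principle, the Cauchy--Schwarz inequality, the Galois correspondence, and the basic
properties of valuations. All primes, all residue fields, and all types of
ramification are handled by the same argument.

\subsection{Main results.}
Let $K$ be a finite extension of $\bbq_p$, with ring of integers $\ocal$, uniformizer
$\pfr$, and residue field of order $q$. Let $v$ be the valuation with $v(\pfr)=1$, and
let $\pi_y:\ocal\to\ocal/y\ocal$ be the quotient map.

\begin{thm}\label{t:main}
For $0<\vare\le 1$ and a positive integer $d$, there are a positive integer
$C=C(\vare)$ and a number $\delta=\delta(\vare,d)>0$ with the following property.
Suppose $p$ is any prime, $[K:\bbq_p]\le d$, $N\ge d/\delta$ is an integer, and
$A\subseteq\ocal$ satisfies
\[
|\pi_{\pfr^N}(A)|\ge q^{N\vare}.
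\]
Then one can find positive integers $N_1,N_2$, an element $a\in\ocal$ with
$v(a)=N_1$, and a field $\bbq_p\subseteq K_0\subseteq K$ whose ring of integers
$\ocal_0$ satisfies
\begin{align}
\label{e:thick}
\lfloor N\delta\rfloor+N_1&\le N_2\le NC, &&\text{(Scale and thickness)}\\
\label{e:gen}
\pi_{\pfr^{N_2}}(\ocal_0a)&\subseteq\pi_{\pfr^{N_2}}(\gen{A}{C}),
&&\text{(Bounded generation)}\\
\label{e:box}
|\pi_p(\ocal_0)|&\ge|\pi_p(\ocal)|^{\vare/2}. &&\text{(Box dimension control)}
\end{align}
\end{thm}

Thus $C$ steps produce a copy of $\ocal_0$ that is correct for at least
$\lfloor N\delta\rfloor$ digits, and $[K:K_0]\le 2/\vare$. This is slightly stronger
than~\cite[Theorem~1]{SG}, where $C$ may depend on $d$ and the exponent
in~\eqref{e:box} is $\vare/4$. Explicit constants are given in~\eqref{e:constants}.

The sum-product content of Theorem~\ref{t:main} lies in the next statement, which
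makes no reference to the degree. Call a finite non-empty set $B\subseteq\ocal$
\emph{$(\kappa,M)$-spread} if, for every integer $0\le j\le M$, each coset of
$\pfr^j\ocal$ contains at most $q^{-\kappa j}|B|$ elements of $B$.

\begin{thm}\label{t:ring}
Let $k,M,T$ be positive integers with $2^kT\le M$, and let $c:=16^{2^k}$. If
$B\subseteq\ocal$ is $(2/k,M)$-spread and $0,1\in B$, then there is $b\in\ocal$ such
that
\[
v(b)\le M-T\qquad\text{and}\qquad
b\,\langle B\rangle\subseteq\gen{B}{c}+b\,\pfr^T\ocal .
\]
\end{thm}

In words, $c$ steps produce a dilate of the \emph{whole} ring generated by $B$, correct
to $T$ digits, whatever that ring may be.

\begin{remark}
It is asked in~\cite[Question~5]{SG} whether the restriction on $K$ can be dropped.
Theorem~\ref{t:ring} needs none, but Theorem~\ref{t:main} does. Fix $\vare\le1/2$,
$C$, $\delta$, and $N\ge2/\delta$. Take a prime $\ell>\max(NC,4/\vare)$, and let
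$K=\bbq_p(\pfr)$ with $\pfr^\ell=p$. The ring $A=\bbz_p[\pfr^2]$ satisfies the
hypothesis, and its image in $\ocal/p\ocal=\mathbb{F}_p[t]/(t^\ell)$ consists of the
even polynomials. Condition~\eqref{e:box}, even with exponent $\vare/4$, forces
$K_0=K$. As $N_2<\ell$, condition~\eqref{e:gen} then gives $N_2\le N_1+1$, contrary
to~\eqref{e:thick}.
\end{remark}

\subsection{Outline of the proof, and the origin of its ideas.}
There are three steps.

\textbf{Step 1.} \emph{Comparing a subring with a ring of integers.}
We need the following variant of~\cite[Theorem~7]{SG}.

\begin{prop}\label{p:subring}
Suppose $[K:\bbq_p]\le d$ and $R$ is a ring with $\bbz_p\subseteq R\subseteq\ocal$.
Put $L:=d!+1$, and let $m_0\ge d$ be an integer. Then there are an integer $m$ in
$[m_0,L^{d-1}m_0]$ and a field $\bbq_p\subseteq K_0\subseteq K$, with ring of integers
$\ocal_0$, such that
\[
R\subseteq\ocal_0+p^m\ocal\qquad\text{and}\qquad
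p^{(L-1)m}\ocal_0\subseteq R+p^{Lm}\ocal .
\]
\end{prop}

As in~\cite{SG}, we look for a long range of scales on which nothing changes. Instead
of the grades of $R$, we follow the group of automorphisms that almost fix $R$; its
fixed field is $K_0$. The first inclusion is the easy case of the principle that an
almost fixed element is near a fixed one (compare~\cite{Ax}). The second is Lagrange
interpolation followed by a trace.

\textbf{Step 2.} \emph{Covering by a sum of dilates.}
We rescale the part of $A$ in a ball of maximal weighted mass and obtain a spread set
$B$. This is a standard device, used for instance in~\cite{OSW}. One collision count
then shows that $k$ dilates of $B-B$ cover $\ocal/\pfr^M\ocal$. The count is a finite
form of Kaufman's proof~\cite{Kau} of Marstrand's projection theorem, which is also the
starting point of~\cite{EM} and~\cite{OSW}. It takes the place of the entropy and
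Fourier arguments of~\cite{SG}.

\textbf{Step 3.} \emph{Removing the scalars.}
A linear relation among the scalars lets us discard one of them. This is the mechanism
of~\cite{EM,BKT,OSW}, and a multi-scale form of it appears in~\cite[Section~4.1]{SG},
though not as part of the proof of the main theorem there. When no further scalar can
be discarded, the covering map has an additive inverse, as in~\cite{EM}. Our main
observation is that this inverse is \emph{linear over the whole ring
$\langle B\rangle$} and takes values in a bounded sum-product set.
Theorem~\ref{t:ring} follows at once. In particular we need no information on
$\langle B\rangle$ at this stage, and the recursion through a sequence of subrings
in~\cite{BG,SG} is avoided. Proposition~\ref{p:subring} is applied once, at the end.

\subsection{Notation.}
We write $e:=v(p)$, so that $e\le[K:\bbq_p]$ and $|\pi_p(\ocal)|=q^e$. For a set $X$,
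$X^r$ is the Cartesian power. For $\abf,\xbf\in\ocal^r$ we put
$\abf\cdot\xbf:=\sum_i\alpha_ix_i$; this is $0$ when $r=0$. Congruences between vectors
are coordinatewise. If $0,1\in B$, then expanding, and padding products with $1$'s,
gives
\begin{equation}\label{e:rules}
B\subseteq\gen{B}{1}=B-B,\qquad
\gen{B}{l}\pm\gen{B}{l'}\subseteq\gen{B}{l+l'},\qquad
\gen{B}{l}\gen{B}{l'}\subseteq\gen{B}{2ll'}.
\end{equation}

\section{Subrings of the ring of integers}
This section is independent of the sum-product arguments that follow it.

\begin{proof}[Proof of Proposition~\ref{p:subring}]
Let $\wt K$ be the Galois closure of $K/\bbq_p$, with ring of integers $\wt\ocal$ and
Galois group $G$. The order of $G$ divides $d!$.

\textbf{Step 1.} (Choosing $m$ and $K_0$) For $n\ge1$ let
\[
H_n:=\{\sigma\in G\mid \sigma(x)\equiv x \pmod{p^n\wt\ocal}\text{ for all }x\in R\}.
\]
Since $G$ preserves $p^n\wt\ocal$, the $H_n$ form a decreasing chain of subgroups. They
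contain $\mathrm{Gal}(\wt K/K)$, so their indices are at most $d$. Hence two consecutive
groups among $H_{m_0},H_{Lm_0},\dots,H_{L^dm_0}$ coincide; say
\[
H:=H_m=H_{Lm},\qquad m_0\le m\le L^{d-1}m_0 .
\]
Let $K_0\subseteq K$ be the fixed field of $H$. The exponent of $p$ in $d!$ is less than
$d\le m$, so $|H|$ divides $p^m$ in $\bbz_p$.

\textbf{Step 2.} (Averaging) For $x\in R$, put
$x':=|H|^{-1}\sum_{\tau\in H}\tau(x)\in K_0$. As $H=H_{Lm}$ and $L\ge2$, we have
$x-x'\in|H|^{-1}p^{Lm}\wt\ocal\subseteq p^m\wt\ocal$. So $x'\in\ocal_0$ and
$x-x'\in p^m\ocal$. This is the first inclusion.

\textbf{Step 3.} (Interpolation) As $H=H_m$, for each $\sigma\in G\setminus H$ there is
$x_\sigma\in R$ with $x_\sigma-\sigma(x_\sigma)\notin p^m\wt\ocal$; this difference
therefore divides $p^m$ in $\wt\ocal$. Put $\xbf:=(x_\sigma)_{\sigma\notin H}$ and
$D:=\prod_{\sigma\notin H}(x_\sigma-\sigma(x_\sigma))$, an empty product being $1$. Then
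$|H|D$ divides $p^{|G|m}$, and hence $p^{(L-1)m}$. So for a given
$y\in p^{(L-1)m}\ocal_0$, the polynomial
\[
P:=\frac{y}{|H|D}\prod_{\sigma\notin H}\bigl(X_\sigma-\sigma(x_\sigma)\bigr)
\]
in the variables $X_\sigma$ has coefficients in $\wt\ocal$. If $\tau\notin H$, then
$P(\tau(\xbf))=0$ because of the factor with $\sigma=\tau$. If $\tau\in H=H_{Lm}$, then
$P(\tau(\xbf))\equiv P(\xbf)=y/|H|$ modulo $p^{Lm}\wt\ocal$.

Let $f:=\sum_{\tau\in G}\tau(P)$, where $\tau$ acts on the coefficients. Then $f$ has
coefficients in $\bbz_p$, so $f(\xbf)\in R$. Moreover
\[
f(\xbf)=\sum_{\tau\in G}\tau\bigl(P(\tau^{-1}(\xbf))\bigr)
\equiv\sum_{\tau\in H}\tau\bigl(y/|H|\bigr)=y\pmod{p^{Lm}\wt\ocal}.
\]
Both $f(\xbf)$ and $y$ lie in $K$, so $y\in R+p^{Lm}\ocal$.
\end{proof}

\section{Scalar-Sum covering}
We first pass from a large set to a spread set, and then cover
$\ocal/\pfr^M\ocal$ by its dilates.

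\subsection{Finding a spread set.}

\begin{lem}\label{l:spread}
Suppose $N\ge1$, $A\subseteq\ocal$, and $|\pi_{\pfr^N}(A)|\ge q^{N\vare}$ with $\vare>0$.
Then there are an integer $M$ in $[N\vare/2,N]$, an $(\vare/2,M)$-spread set $B$
containing $0$ and $1$, and elements $a_0\in A$ and $\lambda\in\ocal$, such that
\[
a_0+\lambda B\subseteq A\qquad\text{and}\qquad v(a_0)\le v(\lambda)=N-M .
\]
\end{lem}

\begin{proof}
Passing to a subset, we may assume that $\pi_{\pfr^N}$ is injective on $A$. Among all
integers $0\le i\le N$ and all cosets $X$ of $\pfr^i\ocal$, choose a pair that maximizes
$q^{i\vare/2}|A\cap X|$, and put $M:=N-i$. Comparison with the coset $\ocal$ gives
\[
q^{N\vare}\le|A|\le q^{i\vare/2}|A\cap X|\le q^{N\vare/2}q^{M},
\]
so $M\ge N\vare/2>0$. By maximality, for $0\le j\le M$ each coset of $\pfr^{i+j}\ocal$
contains at most $q^{-j\vare/2}|A\cap X|$ elements of $A$. The case $j=1$ yields
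$a_0,a_1\in A\cap X$ such that $\lambda:=a_1-a_0$ has valuation exactly $i$. Label them
so that $v(a_0)\le v(a_1)$; then $v(a_0)\le v(\lambda)$. The set
$B:=\lambda^{-1}((A\cap X)-a_0)$ has the required properties.
\end{proof}

\subsection{Covering by random dilates.}

\begin{lem}\label{l:cover}
If $k,M$ are positive integers and $B$ is $(2/k,M)$-spread, then
$\ocal=\abf\cdot(B-B)^k+\pfr^M\ocal$ for some $\abf\in\ocal^k$.
\end{lem}

\begin{proof}
Choose $\xbf,\ybf\in B^k$ and $\abf\in(\ocal/\pfr^M\ocal)^k$ uniformly and independently.
Let $J$ be the largest $j\le M$ with $\xbf\equiv\ybf\pmod{\pfr^j}$. Since $B$ is spread,
$\bbp(J=j)\le(q^{-2j/k})^k=q^{-2j}$. Given $\xbf$ and $\ybf$, the element
$\abf\cdot(\xbf-\ybf)$ is uniformly distributed in $\pfr^J\ocal/\pfr^M\ocal$, so it
vanishes with probability $q^{J-M}$. Therefore
\[
\bbp\bigl(\abf\cdot\xbf\equiv\abf\cdot\ybf \pmod{\pfr^M}\bigr)
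\le\sum_{j=0}^{M}q^{-2j}q^{j-M}<2q^{-M}.
\]
Fix a value of $\abf$ for which this probability, now over $\xbf$ and $\ybf$ alone, is
less than $2q^{-M}$. By the Cauchy--Schwarz inequality, the image $Y$ of $B^k$ under
$\xbf\mapsto\abf\cdot\xbf$ contains more than half of $\ocal/\pfr^M\ocal$. So $Y$ meets
each of its translates, which means $Y-Y=\ocal/\pfr^M\ocal$. Any lift of $\abf$ to
$\ocal^k$ proves the lemma.
\end{proof}

\section{Producing a thick segment}

\subsection{Proof of Theorem~\ref{t:ring}: removing the scalars.}
For $0\le j\le k$ put $n_j:=(2^j-1)T$ and $c_j:=16^{2^j-1}$. Thus
\[
n_{j+1}=2n_j+T,\qquad c_{j+1}=16c_j^2,\qquad n_j\le M-T,\qquad c_j\le c .
\]
Call $j$ \emph{good} if there is $\abf\in\ocal^{k-j}$ such that
\begin{equation}\label{e:good}
\pfr^{n_j}\ocal\subseteq\abf\cdot\gen{B}{c_j}^{\,k-j}+\pfr^M\ocal .
\end{equation}
By Lemma~\ref{l:cover}, $0$ is good. Since $n_k<M$, $k$ is not good. Fix $j$ such that
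$j$ is good and $j+1$ is not, fix $\abf$ as in~\eqref{e:good}, and write $r:=k-j$,
$n:=n_j$, and $l:=c_j$.

\textbf{Claim 1.} \emph{If $\wbf\in\gen{B}{4l}^{\,r}$ and
$\abf\cdot\wbf\equiv0\pmod{\pfr^M}$, then $\wbf\equiv0\pmod{\pfr^{n+T}}$.}

\begin{proof}[Proof of Claim 1]
Otherwise, after permuting the coordinates, $v(w_r)<n+T$. For every
$\xbf\in\gen{B}{l}^{\,r}$ we have
\[
w_r(\abf\cdot\xbf)\equiv w_r(\abf\cdot\xbf)-x_r(\abf\cdot\wbf)
=\sum_{i<r}\alpha_i(w_rx_i-x_rw_i)\pmod{\pfr^M},
\]
and $w_rx_i-x_rw_i\in\gen{B}{16l^2}$ by~\eqref{e:rules}. Multiplying~\eqref{e:good} by
$w_r$, we get
\[
\pfr^{2n+T}\ocal\subseteq w_r\pfr^n\ocal\subseteq
(\alpha_1,\dots,\alpha_{r-1})\cdot\gen{B}{16l^2}^{\,r-1}+\pfr^M\ocal .
\]
So $j+1$ is good, a contradiction.
\end{proof}

By~\eqref{e:good}, for each $x\in\ocal$ we can choose $\sbf(x)\in\gen{B}{l}^{\,r}$ with
$\abf\cdot\sbf(x)\equiv\pfr^nx\pmod{\pfr^M}$.

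\textbf{Claim 2.} \emph{For every $x\in\langle B\rangle$ we have
$\sbf(x)\equiv x\,\sbf(1)\pmod{\pfr^{n+T}}$.}

\begin{proof}[Proof of Claim 2]
Let $\beta\in B$ and $x,y\in\ocal$. The vector
$\wbf:=\beta\,\sbf(x)+\sbf(y)-\sbf(\beta x+y)$ lies in $\gen{B}{4l}^{\,r}$
by~\eqref{e:rules}, and $\abf\cdot\wbf\equiv0\pmod{\pfr^M}$. By Claim~1,
\[
\sbf(\beta x+y)\equiv\beta\,\sbf(x)+\sbf(y)\pmod{\pfr^{n+T}} .
\]
Taking $\beta=1$ shows that $\sbf$ is a homomorphism of additive groups modulo
$\pfr^{n+T}$. Taking $y=0$ then shows that, modulo $\pfr^{n+T}$, it commutes with
multiplication by elements of $B$. So the claim holds for all products of elements of
$B$, and hence for all sums and differences of such products.
\end{proof}

Since $\abf\cdot\sbf(1)\equiv\pfr^n\pmod{\pfr^M}$ and $n<M$, some coordinate $b$ of
$\sbf(1)$ satisfies $v(b)\le n\le M-T$. Reading Claim~2 in that coordinate gives
\[
b\,\langle B\rangle\subseteq\gen{B}{l}+\pfr^{n+T}\ocal
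\subseteq\gen{B}{c}+b\,\pfr^T\ocal .
\]
This proves Theorem~\ref{t:ring}.\qed

\subsection{Proof of Theorem~\ref{t:main}.}
Put $L:=d!+1$ and
\begin{equation}\label{e:constants}
k:=\lceil4/\vare\rceil,\qquad c:=16^{2^k},\qquad C:=c\,2^c,\qquad
\delta:=\frac{\vare}{2^{k+1}dL^d}.
\end{equation}
Let $m_0:=\lfloor N\delta\rfloor\ge d$ and $T:=dL^dm_0$.

\textbf{Step 1.} (Rescaling) Take $M,B,a_0,\lambda$ from Lemma~\ref{l:spread}. Every
element of $\lambda^c\gen{B}{c}$ is a signed sum of $2c$ products of $c$ elements of
$A-a_0$. Each such product expands into products of $c$ elements of $A$, of which
$2^{c-1}$ carry a plus sign and $2^{c-1}$ a minus sign. In total there are exactly $C$
terms of each sign. Multiplying by $a_0^{C-c}$ brings the number of factors in each term
to $C$. So $\mu:=\lambda^ca_0^{C-c}$ satisfies
\begin{equation}\label{e:mu}
\mu\gen{B}{c}\subseteq\gen{A}{C}\qquad\text{and}\qquad v(\mu)\le C(N-M).
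\end{equation}

\textbf{Step 2.} (Generating a ring) We have $2/k\le\vare/2$ and
$2^kT\le N\vare/2\le M$, so Theorem~\ref{t:ring} applies to $B$. Let
$R:=\langle B\rangle+\pfr^T\ocal$. This is a subring of $\ocal$, and it contains $\bbz_p$
because $\bbz$ is dense in $\bbz_p$. By Theorem~\ref{t:ring} and~\eqref{e:mu}, there is
$b\in\ocal$ with
\begin{equation}\label{e:R}
\mu bR\subseteq\gen{A}{C}+\mu b\,\pfr^T\ocal\qquad\text{and}\qquad v(b)\le M-T .
\end{equation}

\textbf{Step 3.} (Passing to a subfield) Apply Proposition~\ref{p:subring} to $R$ and
$m_0$ to get $m$ and $K_0$. Note that $eLm\le dL^dm_0=T$. Define
\[
a:=\mu b\,p^{(L-1)m},\qquad N_1:=v(a)\ge1,\qquad N_2:=N_1+em=v(\mu b\,p^{Lm}).
\]
Then $N_2-N_1\ge m_0=\lfloor N\delta\rfloor$ and $N_2\le C(N-M)+(M-T)+T\le CN$, which
is~\eqref{e:thick}. The second inclusion of Proposition~\ref{p:subring}, together
with~\eqref{e:R} and $\pfr^T\ocal\subseteq p^{Lm}\ocal$, gives
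\[
\ocal_0a\subseteq\mu bR+\mu b\,p^{Lm}\ocal\subseteq\gen{A}{C}+\pfr^{N_2}\ocal ,
\]
which is~\eqref{e:gen}. Finally, $B$ is $(\vare/2,M)$-spread and $em\le M$, so $B$ meets at
least $q^{em\vare/2}$ cosets of $p^m\ocal$. Since
$B\subseteq R\subseteq\ocal_0+p^m\ocal$, we get
\[
|\pi_p(\ocal_0)|^m=|\pi_{p^m}(\ocal_0)|\ge|\pi_{p^m}(B)|\ge q^{em\vare/2}
=|\pi_p(\ocal)|^{m\vare/2},
\]
which is~\eqref{e:box}.\qed

\begin{thebibliography}{OSW}
\bibitem[Ax]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action},
J. Algebra \textbf{15} (1970), 417--428.

\bibitem[Bou]{Bou} J.~Bourgain, \emph{The sum-product theorem in $\bbz_q$ with $q$
arbitrary}, J. Anal. Math. \textbf{106} (2008), 1--93.

\bibitem[BG]{BG} J.~Bourgain and A.~Gamburd, \emph{Expansion and random walks in
$\mathrm{SL}_d(\bbz/p^n\bbz)$: II}, with an appendix by J.~Bourgain, J. Eur. Math. Soc.
\textbf{11} (2009), 1057--1103.

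\bibitem[BKT]{BKT} J.~Bourgain, N.~Katz, and T.~Tao, \emph{A sum-product estimate in finite
fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem[EM]{EM} G.~A.~Edgar and C.~Miller, \emph{Borel subrings of the reals}, Proc. Amer.
Math. Soc. \textbf{131} (2003), 1121--1129.

\bibitem[GKZ]{GKZ} L.~Guth, N.~H.~Katz, and J.~Zahl, \emph{On the discretized sum-product
problem}, arXiv:1804.02475.

\bibitem[Kau]{Kau} R.~Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika
\textbf{15} (1968), 153--155.

\bibitem[OR]{OR} W.~O'Regan, \emph{Bourgain's projection theorem over normed division
algebras}, arXiv:2603.29145.

\bibitem[OSW]{OSW} W.~O'Regan, P.~Shmerkin, and H.~Wang, \emph{Simple proofs of discretised
projection theorems}, arXiv:2511.21656.

\bibitem[SG]{SG} A.~Salehi Golsefidy, \emph{Sum-product phenomena: $\pfr$-adic case},
J. Anal. Math. \textbf{142} (2020); arXiv:1602.00400.

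\bibitem[TZ]{TZ} J.~Tang and X.~Zhang, \emph{Sum-product in quotients of rings of algebraic
integers}, arXiv:2308.08867.
\end{thebibliography}
\end{document}
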